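\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\it\underline{#1}}\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{On the optimal Type I condition in terms of\\ the pressure for the Euler equations in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a classical solution of the incompressible Euler equations in $\R^3$ does not blow up at $t=T$ if
$$\limsup_{t\to T}\,(T-t)^2\|D^2p(t)\|_{L^\infty}<2 .$$
Chae and Constantin obtained this with the constant $1$. We also prove that $2$ is the optimal constant for finite energy solutions with H\"older continuous gradient: for every $c>2$ there are $\alpha>0$ and a solution in $C^{1,\alpha}\cap L^2$ which blows up at $T$ and satisfies $(T-t)^2\|D^2p(t)\|_{L^\infty}\le c$. In addition we give a criterion at the critical constant and a localized criterion.

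\noindent{\bf keywords:} Euler equations, type I singularity, Hessian of the pressure, optimal constant
\end{abstract}

\section{Introduction}

We study the loss of regularity at a finite time $T$ for the Euler equations in $\R^3$,
$$
(E)\ \left\{\aligned &u_t+u\cdot\nabla u=-\nabla p,\\ &\nabla\cdot u=0,\quad u(x,0)=u_0(x).\endaligned\right.
$$
Here $u$ is the velocity, $p$ the pressure and $\omega=\nabla\times u$ the vorticity. By $\X$ we denote any one of the classical well-posedness spaces
$$
W^{k,q}(\R^3)\quad(1<q<\infty,\ k>1+3/q \text{ real}),\qquad
C^{1,\alpha}\cap L^2(\R^3)\quad(0<\alpha<1).
$$
These include $W^{2,q}$ with $q>3$. A solution $u\in C([0,T);\X)$ {\it blows up at $T$} if $\limsup_{t\to T}\|u(t)\|_{\X}=+\infty$. By the Beale--Kato--Majda criterion (\cite{bkm}; see \cite{kp} and \cite[Theorem 4.2.3]{che} for these spaces) there is no blow up if
\begin{equation}\label{bkm}
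\int_0^T\|\omega(t)\|_{L^\infty}dt<+\infty .
\end{equation}
Blow up does occur. For $C^{1,\alpha}$ data see \cite{elg,egm,cmz} when $\alpha$ is small and \cite{shk,chen,swzz,bc} when $\alpha<1/3$. For smooth data see the recent preprints \cite{oai,abc}.

Chae and Constantin \cite{cc1} proved that a $W^{2,q}$ solution does not blow up if $\limsup_{t\to T}(T-t)^2\|D^2p(t)\|_{L^\infty}<1$. In \cite{cc2} they kept the constant $1$ and replaced the norm of the Hessian by the smaller quantity
$$
\Lambda(t)=\big\|[\zeta\cdot P\xi]_-(t)\big\|_{L^\infty}\le\|D^2p(t)\|_{L^\infty}.
$$
Here $P=D^2p$, $S$ is the symmetric part of $\nabla u$, $\xi=\omega/|\omega|$, $\zeta=S\xi/|S\xi|$ and $[f]_-=\max\{-f,0\}$. We put $\zeta\cdot P\xi=0$ where $S\omega=0$, and we measure matrices in the operator norm. Our first theorem raises the constant to $2$. The second, which is the main result, shows that it cannot be raised further. The third is a local version of the first.

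\begin{thm}\label{t1}
Let $u\in C([0,T);\X)$ be a solution of (E). Each of the following conditions implies $\limsup_{t\to T}\|u(t)\|_{\X}<+\infty$.
\begin{itemize}
\item[(i)] The solution of
\begin{equation}\label{ode}
\Phi''=\Lambda\Phi,\qquad\Phi(0)=\Phi'(0)=1,
\end{equation}
is integrable on $(0,T)$.
\item[(ii)] $\limsup_{t\to T}(T-t)^2\Lambda(t)<2$. This holds in particular if
\begin{equation}\label{two}
\limsup_{t\to T}\,(T-t)^2\|D^2p(t)\|_{L^\infty}<2 .
\end{equation}
\item[(iii)] $\sup_{t<T}(T-t)^2\|D^2p(t)\|_{L^\infty}<+\infty$, and
\begin{equation}\label{dini}
\lim_{t\to T}\int_0^t\frac{2-(T-s)^2\Lambda(s)}{T-s}\,ds=+\infty .
\end{equation}
\end{itemize}
\end{thm}

\head{Remark 1.1} Since $(\Phi'/\Phi)'\le\Lambda$, we have $\Phi(t)\le\exp\big(t+\int_0^t\int_0^s\Lambda\,d\tau ds\big)$. Hence (i) contains the criterion $\int_0^T\exp\big(\int_0^t\int_0^s\Lambda\,d\tau ds\big)dt<+\infty$ of \cite{cc2}. It also contains \cite[Theorem 1.1(i)]{cc1}, which is equivalent to the same condition with $\|D^2p\|_{L^\infty}$ in place of $\Lambda$.

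\head{Remark 1.2} Part (iii) concerns the critical constant. It shows that a solution which blows up and satisfies $(T-t)^2\|D^2p\|_{L^\infty}\le2$ near $T$ must saturate this bound, in the sense that
$$\int^T\big(2-(T-t)^2\|D^2p(t)\|_{L^\infty}\big)\frac{dt}{T-t}<+\infty .$$
Under (iii) the function $\Phi$ need not be integrable, so an argument beyond \eqref{bkm} is needed.

\begin{thm}\label{t2}
Let $c>2$ and $T=1$. There exist $\alpha\in(0,1)$ and a solution $u\in C([0,T);C^{1,\alpha}\cap L^2(\R^3))$ of (E) such that for all $t\in[0,T)$
\begin{equation}\label{sharp}
\|D^2p(t)\|_{L^\infty}\le\frac{c}{(T-t)^2}\qquad\text{and}\qquad\partial_1u_1(0,t)\ge\frac1{T-t}-1 .
\end{equation}
In particular, $u$ blows up at $T$. The solution is axisymmetric without swirl, and its vorticity is supported in a fixed ball.
\end{thm}

\head{Remark 1.3} The vorticity has compact support, so this solution also belongs to $C([0,T);W^{1+\alpha/2,q})$ for $6/\alpha<q<\infty$. Thus, for each of the two families of spaces $\X$, Theorems \ref{t1} and \ref{t2} give
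$$
\inf\Big\{\limsup_{t\to T}\,(T-t)^2\|D^2p(t)\|_{L^\infty}\ :\ u\text{ blows up at }T\Big\}=2,
$$
and the same is true with $\Lambda$ in place of $\|D^2p\|_{L^\infty}$. The exponent $\alpha$ depends on $c$. We do not decide whether a larger constant is admissible in one fixed space such as $W^{2,q}$. Nor do we decide whether the infimum is attained.

\head{Remark 1.4} The constant $2$ comes from the linear flow $u=(x_1,x_2,-2x_3)/(T-t)$. It stretches horizontal vectors at the rate $(T-t)^{-1}$, which is borderline for \eqref{bkm}, and it has $D^2p=-2(T-t)^{-2}I$. We generate a slightly stronger strain by nested vortex rings, prescribed at the singular time and evolved backwards. This scheme is due to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{cmz}; related ring cascades appear in \cite{kj,bc}. A Riccati law for the strain summed over scales underlies Elgindi's model in \cite{elg}. The new points here are a ring profile which lets us prescribe the coefficient in that law, and a bound for $D^2p$ with the sharp constant at every point of $\R^3$.

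\begin{thm}\label{t3}
Let $B=B(x_0,\rho)$ and $3<q<\infty$. Let $(u,p)\in C^1(B\times(T-\rho,T))$ solve (E), with $u\in C([T-\rho,T);W^{2,q}(B))\cap L^\infty(T-\rho,T;L^2(B))$. If
$$
\int_{T-\rho}^T\|u(t)\|_{L^\infty(B)}dt<+\infty\qquad\text{and}\qquad
\limsup_{t\to T}\,(T-t)^2\|D^2p(t)\|_{L^\infty(B)}<2,
$$
then $\limsup_{t\to T}\|u(t)\|_{W^{2,q}(B(x_0,r))}<+\infty$ for all $r\in(0,\rho)$.
\end{thm}

\head{Remark 1.5} With the constant $1$ this is \cite[Theorem 1.2(ii)]{cc1}.

\section{Proofs of the Main Theorems}

\begin{lem}\label{l1}
Let $\Lambda\ge0$ be any measurable, locally bounded function on $[0,T)$, and let $\Phi$ solve \eqref{ode}. If a continuous function $z$ satisfies
\begin{equation}\label{volt}
z(t)\le M(1+t)+\int_0^t(t-s)\Lambda(s)z(s)\,ds,
\end{equation}
then $z\le M\Phi$. Moreover,
\begin{equation}\label{phi}
\Phi(t)\le\frac{Te^{T/3}}{T-t}\exp\left(-\frac13\int_0^t\frac{2-(T-s)^2\Lambda(s)}{T-s}\,ds\right).
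\end{equation}
\end{lem}

\head{Proof:} The function $M\Phi$ satisfies \eqref{volt} with equality. Gronwall's lemma applied to $\max\{z-M\Phi,0\}$ gives the first claim. Next let $g=(T-t)\Phi'/\Phi\ge0$. Since $g+g^2\ge2+3(g-1)$,
$$
(T-t)g'=(T-t)^2\Lambda-g-g^2\le(T-t)^2\Lambda-2-3(g-1).
$$
We divide by $T-t$ and integrate. As $(g-1)/(T-t)=\frac d{dt}\log\big((T-t)\Phi\big)$ and $g(0)=T$, we obtain \eqref{phi}. $\square$

\head{Proof of Theorem \ref{t1}:} We have $\X\subset C^{1,\alpha}\cap L^q$ for some $\alpha\in(0,1)$ and $q<\infty$. By the Schauder estimates, $D^2p$ is continuous and bounded on $\R^3\times[0,T']$ for each $T'<T$.

\step{Proof of (i) and (ii)} Let $X(x,t)$ be the flow of $u$, and let $W(t)=\omega(X(x,t),t)$. Then $W'=SW$. Differentiating $\partial_t^2X=-\nabla p(X,t)$ in $x$ and using Cauchy's formula $W=\nabla X\,\omega_0$, we get the known identity $W''=-PW$ \cite{ohk,cc1}. As in \cite{cc2}, it gives $|W'|'=-(\zeta\cdot P\xi)|W|\le\Lambda|W|$ for almost every $t$. So $|W|$ satisfies \eqref{volt} with $M$ independent of $x$, and
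\begin{equation}\label{om}
\|\omega(t)\|_{L^\infty}\le M\Phi(t).
\end{equation}
Now (i) follows from \eqref{bkm}. If $(T-t)^2\Lambda\le c<2$ near $T$, then \eqref{phi} gives $\Phi\le C(T-t)^{-(1+c)/3}$, which is integrable. This proves (ii).

\step{Proof of (iii)} By \eqref{dini}, \eqref{phi} and \eqref{om},
\begin{equation}\label{small}
(T-t)\|\omega(t)\|_{L^\infty}\to0\qquad\text{as }t\to T.
\end{equation}
The identity $\operatorname{tr}S^2=\frac12|\omega|^2-\Delta p$ then shows that $\|\nabla u\|_{L^\infty}\le C/(T-t)$. The standard estimate $[\omega(t)]_{C^\alpha}\le[\omega_0]_{C^\alpha}\exp\big(C\int_0^t\|\nabla u\|_{L^\infty}ds\big)$ gives
\begin{equation}\label{poly}
[\omega(t)]_{C^\alpha}\le C(T-t)^{-K}\qquad\text{for some }K>0.
\end{equation}

Let $\Delta_j$, $j\in\mathbb Z$, be the Littlewood--Paley projections to frequencies between $2^{j-1}$ and $2^{j+1}$. Put
$$m_j=\|\Delta_j\omega\|_{L^\infty},\qquad G_J=\sum_{j\le J}m_j,\qquad u^{(j)}=\sum_{k\le j-4}\Delta_ku .$$
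Then $2^j\|\Delta_ju\|_{L^\infty}+\|\nabla\Delta_ju\|_{L^\infty}\le Cm_j$. Since $m_j\le C2^j\|u\|_{L^\infty}$, the function $G_J$ is continuous in $t$ and tends to $0$ as $J\to-\infty$.

Apply $\Delta_j$ to $\omega_t+u\cdot\nabla\omega-\omega\cdot\nabla u=0$, and split $u=u^{(j)}+\sum_{k\ge j-3}\Delta_ku$. The part $u^{(j)}$ interacts only with $\Delta_l\omega$ for $|l-j|\le2$. By the usual commutator estimate it contributes $u^{(j)}\cdot\nabla\Delta_j\omega$, up to an error bounded by $CG_j\sum_{|l-j|\le2}m_l$. The part $\Delta_ku$ interacts only with $\Delta_l\omega$ for $l\le k+5$. Written in divergence form, its contribution is at most $C2^{j-k}m_kG_{k+5}$. Hence
$$
\big\|(\partial_t+u^{(j)}\cdot\nabla)\Delta_j\omega\big\|_{L^\infty}\le C\sum_{k\ge j-3}2^{j-k}m_kG_{k+5}.
$$
We integrate along the flow of $u^{(j)}$ and sum over $j\le J$. Using $m_k\le C\|\omega\|_{L^\infty}$ and $G_{J+i}\le G_J+Ci\|\omega\|_{L^\infty}$, we obtain
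\begin{equation}\label{GJ}
G_J(t)\le G_J(t')+C_1\int_{t'}^t\big(G_J^2+\|\omega\|_{L^\infty}^2\big)ds,\qquad t'<t.
\end{equation}
Here $C_1\ge1$ is an absolute constant, taken so large that also $m_j\le C_1\|\omega\|_{L^\infty}$ and $\|\nabla u\|_{L^\infty}\le C_1\sum_jm_j$.

Let $\delta=1/(10C_1)$ and fix an integer $N\ge2K/\alpha$. By \eqref{small} there is $t_0$ with $(T-t)\|\omega\|_{L^\infty}\le\delta/(2C_1N)$ on $[t_0,T)$. Put $\tau_k=4^{-k}(T-t_0)$ and $t_k=T-\tau_k$. Choose $J_0$ with $G_{J_0}(t_0)\le\delta/\tau_0$, and let $J_k=J_0+kN$.

Suppose that $G_{J_k}(t_k)\le\delta/\tau_k$. On $[t_k,t_{k+1}]$ we have $\|\omega\|_{L^\infty}\le2\delta/\tau_k$. Since $8C_1\delta^2<\delta$, \eqref{GJ} and continuity give $G_{J_k}\le2\delta/\tau_k$ on this interval. Consequently
$$G_{J_{k+1}}(t_{k+1})\le\frac{2\delta}{\tau_k}+\frac{\delta}{2\tau_{k+1}}=\frac\delta{\tau_{k+1}} .$$
By induction these bounds hold for all $k$. Estimating the frequencies $j>J_k$ by \eqref{poly}, we find for $t\in[t_k,t_{k+1}]$
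$$
\|\nabla u(t)\|_{L^\infty}\le\frac{2C_1\delta}{\tau_k}+C2^{-\alpha J_k}\tau_{k+1}^{-K}\le\frac1{5(T-t)}+C',
$$
with $C'$ independent of $k$. The vorticity equation now gives $\|\omega(t)\|_{L^\infty}\le C(T-t)^{-1/5}$, so \eqref{bkm} holds. $\square$

\head{Proof of Theorem \ref{t2}:} We use the reversed time $s=1-t$ and construct a solution $v$ of the Euler equations for $0<s\le1$. Then $u(x,t)=-v(x,1-t)$ solves (E) with the same pressure. A dot denotes $d/ds$. Since $4a^2-2a=2$ at $a=1$, we can fix $a\in(1,2)$ and $\mu\in(0,\frac12)$ with
\begin{equation}\label{par}
b:=(1-\mu)a>1,\qquad(1+\mu)^2(4a^2-2a)+\mu<c .
\end{equation}
We set $\beta=2/a\in(1,2)$ and $\nu=\mu(b-1)/800$.

\step{Step 1. The profile.} Write $x=(x_h,x_3)$, $x^\perp=(-x_2,x_1,0)$ and $\Gamma=\diag(-1,-1,2)$. Call $\eta\in C_c^\infty(\R^3)$ {\it admissible} if it is odd in $x_3$ and invariant under rotations about the $x_3$-axis. The velocity with vorticity $\eta\,x^\perp$ is
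$$
V[\eta](x)=\frac1{4\pi}\int\frac{\eta(z)\,z^\perp\times(x-z)}{|x-z|^3}\,dz .
$$
It is axisymmetric without swirl. Its horizontal part vanishes on the axis, and its third component vanishes on $\{x_3=0\}$. By symmetry $\nabla V[\eta](0)=\sigma[\eta]\,\Gamma$, and differentiating the third component along the axis gives
\begin{equation}\label{sig}
\sigma[\eta]=\frac3{8\pi}\int\frac{|z_h|^2z_3}{|z|^5}\,\eta(z)\,dz .
\end{equation}
The strain produced by a profile $g$ after it is deformed by $e^{\psi\Gamma}$ is therefore
$$
\kappa[g](\psi)=\frac3{8\pi}\int\frac{|y_h|^2y_3\,g(y)}{(e^{-2\psi}|y_h|^2+e^{4\psi}y_3^2)^{5/2}}\,dy .
$$

\begin{lem}\label{l2}
There is an admissible $f$, vanishing near $\{y_3=0\}$, such that $y_3f\ge0$, $\kappa[f](0)=1$ and
\begin{equation}\label{prof}
\big|\kappa[f]'(\psi)+\beta\kappa[f](\psi)\big|\le\nu e^{-\psi}\qquad\text{for all }\psi\ge0 .
\end{equation}
\end{lem}

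\head{Proof:} In $\{y_3>0\}$ use the coordinates $|y_h|=\varrho e^\theta$, $y_3=\varrho e^{-2\theta}$. For axisymmetric integrands $dy=6\pi\varrho^2d\varrho\,d\theta$. Take $0\le\phi\in C_c^\infty(1,2)$ with $\int\phi=2/9$. For $M\ge1$ take a smooth $\chi_M\ge0$ which equals $1$ on $[-M,M]$, vanishes outside $[-M-1,M+1]$, and satisfies $|\chi_M'|\le2$. Let $f$ be the odd extension of $c_M\phi(\varrho)e^{-\beta\theta}\chi_M(\theta)$. Then
$$
\kappa[f](\psi)=c_M\int h(\psi-\theta)e^{-\beta\theta}\chi_M(\theta)\,d\theta,\qquad h(\theta)=(e^{-2\theta}+e^{4\theta})^{-5/2}.
$$
Choose $c_M>0$ so that $\kappa[f](0)=1$. Then $c_M$ is bounded uniformly in $M$, and
$$
\kappa[f]'(\psi)+\beta\kappa[f](\psi)=c_M\int h(\psi-\theta)e^{-\beta\theta}\chi_M'(\theta)\,d\theta .
$$
For all real $\theta$ we have both $h(\theta)\le e^{-\theta}$ and $h(\theta)\le e^{-10\theta}$. We use the first bound in the integral over $[M,M+1]$ and the second in the integral over $[-M-1,-M]$. For $\psi\ge0$ the right side is then at most $2c_M(e^{-(\beta-1)M}+e^{-8M})e^{-\psi}$ in absolute value. It remains to take $M$ large. $\square$

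\medskip
We fix this $f$, and $R\ge1$ such that $\supp f$ lies in the interior of
$$Q=\{y:\ |y|\le R,\ |y_3|\ge1/R\}.$$
In the rest of this proof, $C$ denotes constants depending only on $a,\mu,f,R$.

\step{Step 2. The velocity of a deformed ring.} The following bounds are uniform in the aspect ratio.

\begin{lem}\label{l3}
Let $0<w\le L$ and $F=\diag(w,w,L)$. Let $g$ be admissible with support in $Q$, and let $V=V[w^{-1}g\circ F^{-1}]$. Then:
\begin{itemize}
\item[(a)] $\|V\circ F\|_{C^k(\R^3)}\le Cw\|g\|_{C^k}$ for $k=0,1,2$. In particular $\|\nabla V\|_{L^\infty}\le C\|g\|_{C^1}$.
\item[(b)] If $0<|x|\le L/(2R)$ and $0\le k\le3$, then
$$|x|^{k-1}\big|\nabla^k\big(V-\nabla V(0)x\big)\big|\le C\|g\|_{L^\infty}|x|/L .$$
\item[(c)] If $|x|\ge2RL$ and $0\le k\le3$, then $|x|^{k-1}|\nabla^kV|\le C\|g\|_{L^\infty}(L/|x|)^3$.
\item[(d)] $|x_h||\nabla^2V|+|x_3||\partial_3\nabla V|\le C\|g\|_{C^2}$ on $\R^3$.
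\end{itemize}
\end{lem}

\head{Proof:} At $x=Fy$ the vorticity of $V$ equals $g(y)y^\perp$. It is supported in the cylinder $\{|z_h|\le Rw\}$, and
$$
\int_{|z_h|\le Rw}\frac{dz}{|x-z|^2}=\pi\int_{|z_h|\le Rw}\frac{dz_h}{|x_h-z_h|}\le Cw .
$$
The derivatives $w\partial_1,w\partial_2,L\partial_3$ commute with the Biot--Savart convolution, so (a) follows.

The vorticity is also supported in $\{L/R\le|z|\le RL\}$, and its $L^1$ norm is at most $CL^3\|g\|_{L^\infty}$. This gives (c). It also gives $|\nabla^kV|\le CL^{1-k}\|g\|_{L^\infty}$ for $|x|\le L/(2R)$. Since $V(0)=0$, Taylor's formula yields (b).

For the first term in (d) we use (a) if $|x_h|\le2Rw$. Otherwise
$$|\nabla^2V(x)|\le C\|g\|_{L^\infty}\int_{|z_h|\le Rw}\frac{dz}{|x-z|^4}\le C\|g\|_{L^\infty}\frac{w^2}{|x_h|^3}.$$
For the second term, (a) gives $|\partial_3\nabla V|\le C\|g\|_{C^2}/L$. This suffices if $|x_3|\le2RL$, and otherwise we use (c). $\square$

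\step{Step 3. Solutions with finitely many rings.} Let $\e\in(0,\frac12)$. It will be taken small depending only on $c,a,\mu,f,R$. Put
$$A_n=(1+\e)^n,\qquad\ell_n=(8R^2)^{-n}.$$
Fix $N\in\mathbb N$; no constant below depends on $N$ or $\e$ unless this is stated. Let $v=V[\eta]$ be the solution of the Euler equations with
$$
\eta(x,0)=\sum_{n=0}^N\frac{\e A_n}{\ell_n}\,f\Big(\frac x{\ell_n}\Big).
$$
Smooth axisymmetric flows without swirl and with compactly supported vorticity are globally smooth, and they satisfy $\partial_s\eta+v\cdot\nabla\eta=0$ \cite{uy,dan}.

Let $\eta_n$ solve this transport equation with the $n$-th summand as initial datum. The flow of $v$ respects the symmetries and preserves $\{x_3>0\}$. So $\eta_n$ is admissible and $x_3\eta_n\ge0$. Define
$$
v_n=V[\eta_n],\qquad\sigma_n=\sigma[\eta_n]\ge0,\qquad\Sigma_n=\sum_{m<n}\sigma_m,\qquad\psi_n(s)=\int_0^s\Sigma_n\,ds'\ge0,
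$$
where $\Sigma_n$ is also defined for $n=N+1$. We follow the $n$-th ring in the frame deformed by the larger rings. Namely, we set
$$
w_n=\ell_ne^{-\psi_n},\quad L_n=\ell_ne^{2\psi_n},\quad F_n=\diag(w_n,w_n,L_n),\quad\Omega_n=\e A_ne^{-\psi_n},
$$
and define $f_n$ by
$$\eta_n(x,s)=\frac{\Omega_n}{w_n}\,f_n(F_n^{-1}x,s).$$
The factor $\Omega_n/w_n=\e A_n/\ell_n$ is constant in time, and $f_n(\cdot,0)=f$. By \eqref{sig},
\begin{equation}\label{sn}
\sigma_n=\e A_n\,\kappa[f_n](\psi_n),\qquad\Sigma_n(0)=\sum_{m<n}\e A_m=A_n-1 .
\end{equation}
For each $n\le N$ we decompose
\begin{equation}\label{dec}
v=\Sigma_n\Gamma x+v_n+r_n,\qquad r_n=\sum_{m<n}(v_m-\sigma_m\Gamma x)+\sum_{m>n}v_m .
\end{equation}
Since $\dot F_n=\Sigma_n\Gamma F_n$, the transport equation becomes
\begin{equation}\label{tr}
\partial_sf_n+U_n\cdot\nabla f_n=0,\qquad U_n(y,s)=F_n^{-1}(v_n+r_n)(F_ny,s).
\end{equation}
We shall compare $\Sigma_n$ with
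$$
Y_n(s)=\frac{A_n}{1+A_ns/a},\qquad\text{which satisfies}\qquad\dot Y_n=-\frac{Y_n^2}a,\quad Y_n\le\frac as,\quad Y_n\le Y_{n+1}\le(1+\e)Y_n .
$$

\step{Step 4. Uniform estimates.} We claim that for small $\e$ and all $s\in[0,1]$,
\begin{align}
&\supp f_n\subset Q,\qquad\|f_n\|_{C^2}\le2\|f\|_{C^2}&&(0\le n\le N),\label{H1}\\
&(1-\mu)Y_n-1\le\Sigma_n\le(1+\mu)Y_n&&(0\le n\le N+1).\label{H2}
\end{align}
At $s=0$ the inequalities are strict and the supports are interior to $Q$. By continuity it suffices to assume \eqref{H1} and \eqref{H2} on $[0,s_*]$, where $0<s_*\le1$, and to prove them in this strict form at $s_*$.

\medskip\noindent{\it Amplitudes.} The lower bound in \eqref{H2} gives $\psi_n\ge b\log(1+A_ns/a)-1$. Hence
\begin{equation}\label{dk}
e^{-\psi_n}\le3(1+A_ns/a)^{-b}.
\end{equation}
Since $b>1$, it follows that $\Omega_n\le3\e Y_n$ and $\int_0^{s_*}\Omega_nds\le C\e$. Therefore $\Theta_n:=\sum_{m=0}^N2^{-|m-n|}\Omega_m$ satisfies
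\begin{equation}\label{Th}
\Omega_n\le\Theta_n\le C\e Y_n,\qquad\int_0^{s_*}\Theta_n\,ds\le C\e .
\end{equation}
Next, $\e A_m=A_{m+1}-A_m$, and $(1+A_ms/a)^{-b}\le4(1+As/a)^{-b}$ for $A\in[A_m,A_{m+1}]$. Thus
\begin{equation}\label{sum}
\sum_{m<n}\Omega_m\le12\int_0^{A_n}\frac{dA}{(1+As/a)^b}\le\frac{12}{b-1}\min\Big\{A_n,\frac as\Big\}\le\frac{24}{b-1}Y_n .
\end{equation}
It is essential that the constant in \eqref{sum} does not depend on $f$.

\medskip\noindent{\it Separation of the rings.} For $g$ supported in $Q$ and $\psi\ge0$, the definition of $\kappa$ gives
\begin{equation}\label{kap}
|\kappa[g](\psi)|+|\kappa[g]'(\psi)|\le C\|g\|_{L^\infty}e^{-10\psi}\le C\|g\|_{L^\infty}e^{-\psi}.
\end{equation}
So $\sigma_n\le C\Omega_n$ by \eqref{sn}, and for small $\e$
$$
\frac{L_{n+1}}{L_n}=\frac1{8R^2}\exp\Big(2\int_0^s\sigma_n\,ds'\Big)\le\frac1{4R^2}.
$$
For $0\le n\le N$ let
$$Z_n=\{x\ne0:\ 2RL_{n+1}\le|x|\le L_{n-1}/(2R)\},$$
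where the upper restriction is omitted for $n=0$ and the lower one for $n=N$. These sets cover $\R^3\setminus\{0\}$, and
$$F_nQ\subset\{L_n/R\le|x|\le RL_n\}\subset Z_n .$$
For $x\in Z_n$ we have $|x|/L_m\le(2R)^{-(n-m)}$ if $m<n$, and $L_m/|x|\le(2R)^{-(m-n)}$ if $m>n$. Lemma \ref{l3}(b),(c), applied with $g=\Omega_mf_m$, therefore gives
\begin{equation}\label{rn}
|x|^{k-1}|\nabla^kr_n|\le C\Theta_n\qquad\text{in }Z_n,\quad0\le k\le3 .
\end{equation}

\medskip\noindent{\it The shapes.} We show that
\begin{equation}\label{Un}
\|U_n\|_{C^2(Q)}\le C\Theta_n .
\end{equation}
By Lemma \ref{l3}(a) the contribution of $v_n$ is at most $C\Omega_n$. Consider $r_n$. Each derivative in $y$ produces a factor at most $L_n$, and $|x|$ is comparable to $L_n$ on $F_nQ$. So \eqref{rn} bounds the third component $L_n^{-1}r_{n,3}(F_ny)$ in $C^2(Q)$ by $C\Theta_n$. The horizontal part $r_{n,h}$ vanishes on the axis, so
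$$
w_n^{-1}r_{n,h}(F_ny)=\int_0^1y_h\cdot(\nabla_hr_{n,h})(\lambda w_ny_h,L_ny_3)\,d\lambda .
$$
For $y\in Q$ the points $(\lambda y_h,y_3)$ lie in $Q$. Hence \eqref{rn} with $k=1,2,3$ gives the same bound for this part, and \eqref{Un} follows.

By \eqref{tr}, \eqref{Th} and \eqref{Un}, the points of $\supp f_n$ move by at most $C\e$. Differentiating \eqref{tr} up to two times and integrating along characteristics, we get $\|f_n\|_{C^2}\le\|f\|_{C^2}+C\e$. For small $\e$ this proves the strict form of \eqref{H1}. We also obtain
\begin{equation}\label{fs}
\|\partial_sf_n\|_{C^1}\le C\Theta_n,\qquad\|f_n-f\|_{L^\infty}\le C\e .
\end{equation}

\medskip\noindent{\it The Riccati law.} Differentiating \eqref{sn}, we find
$$
\dot\sigma_m+\beta\Sigma_m\sigma_m=\e A_m\Big\{\Sigma_m\big(\kappa[f_m]'+\beta\kappa[f_m]\big)(\psi_m)+\kappa[\partial_sf_m](\psi_m)\Big\}.
$$
Write $f_m=f+(f_m-f)$ and use \eqref{prof}, \eqref{kap} and \eqref{fs}. Since $\Sigma_m\le2Y_m$,
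$$
|\dot\sigma_m+\beta\Sigma_m\sigma_m|\le\Omega_m\big\{(\nu+C\e)\Sigma_m+C\Theta_m\big\}\le(2\nu+C\e)\,\Omega_mY_m .
$$
Moreover $\sigma_m^2\le C\e\,\Omega_mY_m$ and $\Sigma_n^2=\sum_{m<n}(2\Sigma_m\sigma_m+\sigma_m^2)$. We sum over $m<n$ and recall that $\beta=2/a$. By \eqref{sum} and the choice of $\nu$, for small $\e$,
\begin{equation}\label{ric}
\Big|\dot\Sigma_n+\frac{\Sigma_n^2}a\Big|\le(2\nu+C\e)\frac{24}{b-1}Y_n^2\le\frac\mu8Y_n^2\qquad(0\le n\le N+1).
\end{equation}
If $\Sigma_n=(1+\mu)Y_n$ at $s_*$, then at that time
$$
\frac d{ds}\big(\Sigma_n-(1+\mu)Y_n\big)\le\Big(-\frac{\mu(1+\mu)}a+\frac\mu8\Big)Y_n^2<0 .
$$
If $\Sigma_n=(1-\mu)Y_n-1$ at $s_*$, then $0\le\Sigma_n\le(1-\mu)Y_n$ there, and
$$
\frac d{ds}\big(\Sigma_n-(1-\mu)Y_n\big)\ge\Big(\frac{\mu(1-\mu)}a-\frac\mu8\Big)Y_n^2>0 .
$$
In either case \eqref{H2} would fail just before $s_*$. So \eqref{H2} is strict at $s_*$, and the claim is proved. All the estimates of this step now hold on $[0,1]$.

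\step{Step 5. The Hessian of the pressure.} Let $0<s\le1$. By \eqref{dec}, $\nabla v=\Sigma_n\Gamma+H_n$ with $H_n=\nabla(v_n+r_n)$. Lemma \ref{l3}(a), \eqref{rn} and \eqref{Th} give
$$|H_n|\le C\Theta_n\le C\e/s\qquad\text{in }Z_n .$$
The sets $Z_n$ cover $\R^3\setminus\{0\}$, so $\|\nabla v\|_{L^\infty}\le C/s$. By the symmetries, $|v_h|\le C|x_h|/s$ and $|v_3|\le C|x_3|/s$. Then Lemma \ref{l3}(d) and \eqref{rn} with $k=2$ give
$$|v\cdot\nabla H_n|\le C\Theta_n/s\qquad\text{in }Z_n .$$
For the time derivative we write
$$
\partial_sv_m=V\Big[\frac{\Omega_m}{w_m}\,g_m\circ F_m^{-1}\Big],\qquad g_m=\partial_sf_m-\Sigma_m\,\Gamma y\cdot\nabla f_m .
$$
The function $g_m$ is admissible and supported in $Q$. By \eqref{H1}, \eqref{H2} and \eqref{fs}, $\|g_m\|_{C^1}\le C/s$. Also $\nabla\partial_sv_m(0)=\dot\sigma_m\Gamma$. So the argument that bounded $H_n$ applies with $g_m$ in place of $f_m$, and it yields
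$$|\partial_sH_n|\le C\Theta_n/s\qquad\text{in }Z_n .$$
We insert these three bounds into $D^2p=-(\partial_s+v\cdot\nabla)\nabla v-(\nabla v)^2$ and obtain
$$\big|D^2p+\dot\Sigma_n\Gamma+\Sigma_n^2\Gamma^2\big|\le C\e/s^2\qquad\text{in }Z_n .$$
Since $|\Gamma|=2$ and $Y_n\le2/s$, \eqref{ric} turns this into
\begin{equation}\label{hess}
\Big|D^2p+\Sigma_n^2\diag\Big(1+\frac1a,\,1+\frac1a,\,4-\frac2a\Big)\Big|\le\frac{\mu+C\e}{s^2}\qquad\text{in }Z_n .
\end{equation}
As $a>1$, the largest diagonal entry is $4-2/a$. Also $\Sigma_n\le(1+\mu)a/s$. By \eqref{par} we can now fix $\e$ so small that
\begin{equation}\label{fin}
s^2\|D^2p(s)\|_{L^\infty}\le(1+\mu)^2(4a^2-2a)+\mu+C\e\le c\qquad(0<s\le1).
\end{equation}

\step{Step 6. The limit $N\to\infty$.} At $x=F_ny$ the vorticity of $v_n$ equals $\Omega_nf_n(y)y^\perp$. By \eqref{H1} and \eqref{dk}, for $0<\gamma<1$,
$$
\|\nabla\times v_n\|_{C^\gamma}\le C\Omega_nw_n^{-\gamma}=C\e A_n\ell_n^{-\gamma}e^{-(1-\gamma)\psi_n}\le\frac C{s^2}\Big[(8R^2)^\gamma(1+\e)^{1-(1-\gamma)b}\Big]^n .
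$$
Because $b>1$, we can fix $\gamma>0$, depending on $\e$, such that the bracket is less than $1$.

Denote the solution of Step 3 by $v^N$, its pressure by $p^N$ and its vorticity by $\omega^N$. For each $s_0>0$ the sequence $\omega^N$ is bounded in $L^\infty(s_0,1;C^\gamma)$. It is supported in $\{|x|\le R\}$, since $L_n\le L_0=1$. Moreover $\partial_s\omega^N=\nabla\times(v^N\times\omega^N)$ is bounded in $L^\infty(s_0,1;H^{-1})$.

Let $\alpha=\gamma/2$. By the Arzel\`a--Ascoli theorem, a subsequence of $\omega^N$ converges in $C([s_0,1];C^\alpha)$ for every $s_0>0$. By the Schauder and $L^2$ estimates for the Biot--Savart law, $v^N$ converges along this subsequence to some $v$ in $C([s_0,1];C^{1,\alpha}\cap H^1)$. Hence $-\Delta p^N=\operatorname{tr}(\nabla v^N)^2$ converges in $C([s_0,1];C^\alpha\cap L^1)$, so $\nabla p^N$ and $D^2p^N$ converge uniformly on $\R^3\times[s_0,1]$. Thus $v$ solves the Euler equations for $0<s\le1$ and satisfies \eqref{fin}. Finally, by \eqref{H2},
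$$
-\partial_1v_1^N(0,s)=\Sigma_{N+1}(s)\ge(1-\mu)Y_{N+1}(s)-1\longrightarrow\frac bs-1\qquad\text{as }N\to\infty .
$$
Since $b>1$, the solution $u(x,t)=-v(x,1-t)$ satisfies \eqref{sharp}. $\square$

\head{Proof of Theorem \ref{t3}:} Fix $r<r'<\rho$ and let $d=(\rho-r')/3$. Choose $c\in(0,2)$ and $t_0\in(T-r',T)$ such that
$$
\int_{t_0}^T\|u(t)\|_{L^\infty(B)}dt<d,\qquad\|D^2p(t)\|_{L^\infty(B)}\le\frac c{(T-t)^2}\quad\text{for }t_0\le t<T .
$$
Let $X$ be the flow of $u$ with $X(x,t_0)=x$, and let $B'=B(x_0,r'+d)$. Trajectories starting in $B'$ stay in $B$. Following trajectories backwards, we also see that $B(x_0,r')\subset X(B',t)$ for $t_0\le t<T$.

For $x,x'\in B'$ put $Z(t)=X(x,t)-X(x',t)$. We have $\partial_t^2X=-\nabla p(X,t)$ and $B$ is convex, so $|Z''|\le c(T-t)^{-2}|Z|$. Also $|Z(t_0)|+|Z'(t_0)|\le C|x-x'|$. Lemma \ref{l1}, with the time origin moved to $t_0$, gives
$$|Z(t)|\le C|x-x'|\,(T-t)^{-(1+c)/3}.$$
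This bounds $\nabla X$ on $B'$. By Cauchy's formula,
$$
\|\omega(t)\|_{L^\infty(B(x_0,r'))}\le C(T-t)^{-(1+c)/3},\qquad\text{so}\qquad\int_{T-r'}^T\|\omega(t)\|_{L^\infty(B(x_0,r'))}dt<+\infty .
$$
The local criterion of Chae and Wolf \cite[Theorem 1.1]{cw} states that, for a solution in the class of Theorem \ref{t3} on $B(x_0,r')\times(T-r',T)$, the finiteness of this integral implies $\limsup_{t\to T}\|u(t)\|_{W^{2,q}(B(x_0,r))}<+\infty$ for all $r<r'$. $\square$

\end{document}
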